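# BATYREV'S RELATIONS FOR PROJECTIVE BUNDLES OVER $\mathbb P^n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Batyrev [2] predicted that the small quantum cohomology of a toric manifold is defined by binomial relations read off from its fan. Qin and Ruan [16] proved this for split projective bundles over $\mathbb P^n$ under a bound on the first Chern class. For certain Fano projective bundles that need not split, they found the shape of the two relations and one of their coefficients. Ancona and Maggesi [1] enlarged the range for the second relation. Givental's mirror theorem [10] gives Batyrev's relations for all Fano toric manifolds, and gives them after a mirror map when $-K$ is nef. The unmodified relations are known to fail in examples [7, 17].

When $-K$ is not nef, the results of Iritani [12] and Brown [3] determine the ring through a Birkhoff factorization. This has been carried out in special cases [9, 15], but it does not say for which bundles the corrections are nonzero. For non-split bundles, Strangeway [18] gave a reconstruction algorithm in a Fano range, and Fan [8] showed that the invariants depend only on the Chern classes. The closest general result is the mirror theorem of Iritani and Koto [13]. Its input is the equivariant $J$-function of a vector bundle, for which they do not have a closed formula in general.

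In this paper we find the exact range in which Batyrev's relations hold for split bundles over $\mathbb P^n$. We also give an explicit presentation of the quantum cohomology of $\mathbb P(V)$ for every vector bundle $V$ over $\mathbb P^n$, with no splitting, ampleness or Fano hypothesis.

The proofs rest on two observations. First, once the vertical curves are factored out, the hypergeometric series of a split bundle becomes a sum of residues at infinity. These residues make sense for complex splitting numbers, and we deduce from [13] that they still compute the Gromov–Witten theory. Second, for a split bundle, the first correction to Batyrev's relations restricts on a fiber to a sum of terms of one sign.

Let $V$ have rank $r\ge2$ over $\mathbb P^n$, $n\geq1$, and let $X=\mathbb P(V)$ be its bundle of one-dimensional quotients. Let $h$ and $\xi$ be the hyperplane and tautological classes. Fix **complex** numbers $m_1,\dots,m_r$ with $c(V)=\prod(1+m_ih)$ in $H^*(\mathbb P^n;\mathbb C)$. Put $c_1=\sum m_i$ and $P(x,y)=\prod(y-m_ix)$, so that
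$$H=H^*(X;\mathbb C)=\mathbb C[h,\xi]/(h^{n+1},P(h,\xi)).$$
A curve class $A$ is recorded by $q_1^{\xi(A)}q_2^{h(A)}$. The small quantum cohomology is $QH=H\otimes\Lambda$, where $\Lambda=\mathbb C[q_1^{\pm1}][[q_2]]$. We put $\deg q_1=r$ and $\deg q_2=n+1-c_1$, and give $h,\xi,x,y,z$ degree one. We write $\partial_j=q_j\,\partial/\partial q_j$.

For split bundles we normalize $0=m_1\le\dots\le m_r$. The bundle in [16] is our $V(1)$.

**Batyrev's Conjecture:** *If $V=\oplus_{i=1}^r\mathcal O(m_i)$, then $QH$ is generated by $h$ and $\xi$ with the relations*
$$h^{n+1}=q_2\prod_{i=1}^r(\xi-m_ih)^{m_i}\qquad\text{and}\qquad\prod_{i=1}^r(\xi-m_ih)=q_1.\tag{1.1}$$

Theorem A of [16] proves this when $c_1<\min(r,(n+1)/2,(2n+2-r)/2)$.

We identify $H$, as a vector space, with the span of the monomials $x^ay^b$ for $0\le a\le n$ and $0\le b<r$. A *correction* is an element $\theta(x,y)\in q_2H\otimes\Lambda$ that is homogeneous of degree one. By $q_2$-adic iteration, the equations
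$$h=x+(\partial_2\theta)(x,y),\qquad \xi=y+(\partial_1\theta)(x,y)\tag{1.2}$$
have a unique solution $x,y\in QH$. The *corrected relations* are
$$x^{n+1}=q_2\,e^{\partial\theta/\partial x}\prod_{i=1}^r(y-m_ix)^{m_i}\qquad\text{and}\qquad\prod_{i=1}^r(y-m_ix)=q_1\,e^{\partial\theta/\partial y}.\tag{1.3}$$
The first product means $y^{c_1}\prod(1-m_ix/y)^{m_i}$, which converges in $QH$ by Lemma 2.2. We say that (1.1) holds *after a mirror map* if (1.3) holds for a linear correction $\theta=f_0+f_1y+f_2x$ with $f_j\in q_2\Lambda$. This is the form of Givental's theorem: $q_j$ is replaced by $q_je^{f_j}$, and the generators change accordingly.

**Theorem A.** *Let $V=\oplus\mathcal O(m_i)$ with $0=m_1\le\dots\le m_r$, and let $s$ be the number of positive $m_i$.*

(i) *If $c_1\le n$, or if $c_1=n+1$ and $s\ge2$, then Batyrev's conjecture holds. In every other case both relations (1.1) are false.*

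(ii) *The relations hold after a mirror map if and only if $c_1\le n+1$, or $n=1$ and $r$ divides $c_1-2$.*

The positive assertions for $c_1\le n+1$ follow from [10]; the new content is the converse. By [14], Theorem A decides the conjecture for all projective toric manifolds of Picard number two. We do not treat higher Picard number.

The correct relations for an arbitrary $V$ are described as follows. For an integer $a\geq0$, put
$$(u)_a=u(u+z)\cdots(u+(a-1)z)=u^a\Big(1+\tbinom a2\frac zu+\cdots\Big).$$
The coefficients of this expansion are polynomials in $a$, so it defines $(u)_a$ for all complex $a$. For $d\ge0$ and $f\in\mathbb C[x,y]$, define $M_d(f)\in H[q_1^{\pm1}]((z))$ by
$$\int_Xh^a\xi^b\,M_d(f)=\sum_{k\in\mathbb Z}q_1^k\operatorname{Res}\frac{x^ay^b\,f(x+dz,\,y+kz)}{\big((x)_{d+1}\big)^{n+1}\prod_i(y-m_ix)_{k+1-m_id}}\tag{1.4}$$
for $0\le a\le n$ and $0\le b<r$. The products on the left are cup products. On the right we expand first in $1/y$ and then in $x$, and Res is the coefficient of $x^{-1}y^{-1}$. We extend $M_d$ linearly over series in $q_1,q_2,z$.

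A *tree* will be a finite rooted tree with a nonnegative integer weight at each vertex, in which every vertex of weight zero has at least two children. There are finitely many trees $\Gamma$ of a given total weight $|\Gamma|$. If the root has weight $d$ and its children carry the subtrees $\Gamma_1,\dots,\Gamma_p$ ($p\geq0$), put
$$w(\Gamma)=-\big[z^{1-p}M_d\big(w(\Gamma_1)\cdots w(\Gamma_p)\big)\big]_+ .$$
Here $[\ ]_+$ keeps the nonnegative powers of $z$, and the $w(\Gamma_i)$ are multiplied as polynomials in $x,y$.

**Theorem B.** *Let $V$ be any vector bundle of rank $r\ge2$ over $\mathbb P^n$. There is exactly one correction for which (1.3) holds, namely*
$$\theta=\sum_\Gamma\frac{q_2^{|\Gamma|}}{|\operatorname{Aut}\Gamma|}\,w(\Gamma)\Big|_{z=0}.\tag{1.5}$$
*The ring $QH$ is the quotient of $\mathbb C[q_1^{\pm1},y^{\pm1}][[x,q_2]]$ by the two relations (1.3), and the classes $h,\xi$ are given by (1.2).*

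In general $\theta$ is an infinite series, but each coefficient is a finite sum of explicit residues. The first coefficient already gives the following.

**Proposition C.** *Put $k=\lfloor(c_1-n)/r\rfloor$, and let $\kappa$ be the coefficient of $z^n$ in $\prod_i1/(1)_{k+1-m_i}$. Define $a_0,\dots,a_n$ by*
$$\sum_{l=0}^na_lu^l\equiv\prod_{i=1}^r(1-m_iu)^{m_i}-(n+1)\kappa u^n\pmod{u^{n+1}}.$$
*Then, for every $V$,*
$$h^{n+1}\equiv q_2\sum_{l=0}^na_l\,h^l\xi^{c_1-l}\pmod{q_2^2}$$
*in $QH$. If $V(1)$ is ample, then $a_l=0$ for $l>c_1$. If $V$ is nef and $2c_1\le n$, the congruence is an equality.*

This determines the whole top-degree part of the first relation in Theorem B of [16], where $a_0=1$ was obtained for $c_1<r$.

Section 2 separates the contribution of the vertical curves. Section 3 relates the residues (1.4) to Gromov–Witten invariants. Sections 4, 5 and 6 contain the proofs of Theorem B, Theorem A and Proposition C, in that order.

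## 2. Vertical rational curves

In this section we divide the fundamental solution by its vertical part, which allows us to invert both $q_1$ and the operator attached to $\xi$.

Let $\star_\tau$ be the big quantum product, and put $\eta_1=\xi$, $\eta_2=h$. Let $S_\tau=\mathrm{id}+O(z^{-1})$ be the fundamental solution formed from two-point descendant invariants, denoted $M_X(\tau)$ in [13, §2.2]. It satisfies $S_\tau1=1+\tau/z+O(z^{-2})$ and
$$z\,\partial_\alpha S_\tau=S_\tau\,(\alpha\star_\tau),\qquad(z\partial_j+\eta_j)\,S_\tau=S_\tau\,(z\partial_j+\eta_j\star_\tau),\tag{2.1}$$
where $\partial_\alpha$ differentiates $\tau$ in the direction $\alpha\in H$. Let $U$ and $\circ$ be the values of $S_\tau$ and $\star_\tau$ at $\tau=0$, $q_2=0$. The following facts are standard.

**Lemma 2.2.** *The map $x\mapsto h$, $y\mapsto\xi$ identifies $QH/(q_2)$ with*
$$\mathbb C[q_1^{\pm1},x,y]/(x^{n+1},P-q_1)=\mathbb C[x,y^{\pm1}]/(x^{n+1}),$$
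*and sends $x^ay^b$ to the cup product $h^a\xi^b$ when $b<r$. The operator $U$ commutes with cup product by $h$, and*
$$U1=\sum_{k\ge0}\frac{q_1^k}{\prod_{l=1}^kP(h,\xi+lz)}.$$

*Proof.* A connected curve with $h(A)=0$ lies in a fiber, so $h$ can be moved from one marked point to another. Thus $h\circ$ is the cup product and commutes with $U$. By degree, $\xi^{\circ b}=\xi^b$ for $b<r$. Since two points of a fiber lie on one line, $\xi^{\circ r}=\xi^r+q_1$; compare [16, Lemma 3.6]. This gives the ring. Now (2.1) yields $P(h,z\partial_1+\xi)\,U1=q_1U1$, which determines $U1$. $\square$

Put $L_\tau=U^{-1}S_\tau$, and introduce the commuting operators
$$D_1=z\partial_1+\xi\circ,\qquad D_2=z\partial_2+h.$$
As a power series in $q_2$ and $\tau$, the operator $L_\tau$ has coefficients that are polynomials in $q_1^{\pm1}$ and $z^{-1}$. Indeed, the equations (2.1) in the directions $q_2$ and $\tau$ determine them recursively from the coefficients of $\star_\tau$, which are Laurent polynomials in $q_1$ by the dimension axiom. Also $L_\tau1=1+\tau/z+O(z^{-2})$.

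For $\tau\in q_2H\otimes\Lambda$, the chain rule gives
$$D_jL_\tau=L_\tau\nabla_j,\qquad\nabla_j=z\partial_j+(\eta_j+\partial_j\tau)\star_\tau .$$
Let
$$\mathcal K=H[q_1^{\pm1}]((z))[[q_2]],\qquad\mathcal K_+=H[q_1^{\pm1}][[z,q_2]].$$
On the graded pieces of the $(z,q_2)$-adic filtration of $\mathcal K_+$, both $D_1$ and $\nabla_1$ act by the invertible operator $\xi\circ$, while $D_2$ and $\nabla_2$ act by the nilpotent operator $h$. Hence every $f\in\mathbb C[y^{\pm1}][[x,z]]$ defines an operator $f(D)$ on $\mathcal K_+$ and on $\mathcal K$, by $x=D_2$, $y=D_1$. The same holds for $f(\nabla)$. By $z$-adic continuity modulo each power of $q_2$,
$$f(D)L_\tau=L_\tau f(\nabla),\qquad f(\nabla)|_{z=0}=f(h+\partial_2\tau,\ \xi+\partial_1\tau)|_{z=0}\,\star_\tau,\tag{2.3}$$
where the last expression is evaluated with the product $\star_\tau$.

If $G=\sum q_1^kq_2^dG_{k,d}(x,y,z)$, we write $G\bullet F=\sum q_1^kq_2^dG_{k,d}(D)F$. Our version of Givental's cone is
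$$\mathcal C=\{L_\tau v:\ \tau\in q_2H\otimes\Lambda,\ v\in1+q_2\mathcal K_+\}.$$
The next lemma adapts the flow argument of [11]; see also [4, 12]. Let $q_1',q_2'$ be copies of the Novikov variables, treated as constants by $D_1$ and $D_2$. A prime on a series means that $q$ is replaced by $q'$.

**Lemma 2.4.** *Let $F\in\mathcal C$ and $T\in q_2\mathbb C[q_1^{\pm1},y^{\pm1}][[x,z,q_2]]$. Then*
$$\exp(T'(D)/z)\,F=L_\tau v$$
*for some $\tau,v\in H[q_1^{\pm1},q_1'^{\pm1}][[z,q_2,q_2']]$, with $\tau$ independent of $z$ and $(\tau,v)\equiv(0,1)$ modulo $(q_2,q_2')$. In particular, $e^{T/z}\bullet F\in\mathcal C$.*

*Proof.* Starting from a pair $(\tau,v)$ that represents $F$, consider
$$\frac{d\tau}{dt}=T'(h+\partial_2\tau,\xi+\partial_1\tau)|_{z=0},\qquad\frac{dv}{dt}=\frac1z\Big(T'(\nabla)v-\frac{d\tau}{dt}\star_\tau v\Big).$$
By (2.3), the second right side has no pole in $z$. Both right sides are divisible by $q_2'$. So the system can be integrated order by order in $q_2'$, with coefficients polynomial in $t$. By (2.1) and (2.3), the solution satisfies $z\frac d{dt}(L_\tau v)=T'(D)L_\tau v$. Put $t=1$. For the last assertion, put $q'=q$. $\square$

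## 3. Calculation of a point on the cone

The goal of this section is to prove that $I=\sum_{d\ge0}q_2^dM_d(1)$ belongs to $\mathcal C$.

Put $\varepsilon=c_1-n-1$. For homogeneous $f$, the $k$-th residue in (1.4) is a constant times $z^\nu$, where
$$\nu=\deg f+(a-n)+(b-r+1)+d\varepsilon-rk.\tag{3.1}$$
It vanishes for large $k$, because the fraction is then $O(y^{-2})$. So $M_d(f)$ lies in $H[q_1^{\pm1}]((z))$, and $q_2^dM_d$ preserves degrees.

Let $B_j$ be the Bernoulli polynomials, and put
$$\gamma(u)=\sum_{j\ge1}\frac{(-1)^{j+1}}{j(j+1)}\Big(\frac zy\Big)^jB_{j+1}\Big(\frac uz\Big),\qquad\Delta(x)=\exp\sum_{i=1}^r\gamma(z-m_ix).$$
Then $\gamma(u+z)-\gamma(u)=\log(1+u/y)$. The identities
$$(y+u)_a=y^ae^{\gamma(u+az)-\gamma(u)},\qquad(u)_{a+b}=(u)_a(u+az)_b\tag{3.2}$$
hold for nonnegative integers $a,b$. They therefore hold for all $a,b$, since their coefficients are polynomials in $a,b$. Define
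$$K_d(x,y)=\prod_i\frac1{(y-m_ix+z)_{-m_id}}=y^{c_1d}\frac{\Delta(x)}{\Delta(x+dz)},\qquad I^{\rm tw}=\sum_{d\ge0}\frac{q_2^d\,K_d(h,y)}{\prod_{l=1}^d(h+lz)^{n+1}}.$$

The series $I^{\rm tw}$ lies in $\mathcal N=H^*(\mathbb P^n)[y^{\pm1}]((z))[[q_2]]$. Let $\mathcal F:\mathcal N\to\mathcal K$ be the continuous map, linear in $z$ and $q_2$, with $\mathcal F(h^ay^b)=h^aD_1^b1$. For $G$ independent of $q_1$, define on $\mathcal N$
$$G\bullet\sum_d F_dq_2^d=\sum_dG(h+dz,y)F_dq_2^d.$$
Then $\mathcal F(G\bullet F)=G\bullet\mathcal F(F)$.

**Lemma 3.3.** *We have $I=\mathcal F(I^{\rm tw})$, and $f(D)I=\sum_dq_2^dM_d(f)$ for all polynomials $f$. The map $M_0$ is the identity on $H$. Moreover,*
$$D_2^{n+1}I=q_2K_1(D)I,\qquad P(D)I=q_1I.\tag{3.4}$$

*Proof.* For $\phi\in\mathbb C[x,y]$ and $g\in\mathbb C[x,y^{\pm1}]$, put
$$\langle\phi,g\rangle=\sum_{k\in\mathbb Z}q_1^k\operatorname{Res}\frac{\phi(x,y)\,g(x,y+kz)}{x^{n+1}\prod_i(y-m_ix)_{k+1}}.$$
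Define $E(g)\in H[q_1^{\pm1}][[z]]$ by requiring $\int_X\phi(h,\xi)E(g)=\langle\phi,g\rangle$ whenever $\deg_y\phi<r$. We claim that $E(g)=\mathcal F(g(h,y))$.

For $g=x^a$, the fractions with $k<0$ are polynomials in $y$, and those with $k>0$ are $O(y^{-2})$. Thus $E(x^a)=h^a$. Next,
$$\langle\phi,yg\rangle=z\partial_1\langle\phi,g\rangle+\langle y\phi,g\rangle.$$
Write $y\phi=\phi_1+P\phi_0(x)$ with $\deg_y\phi_1<r$. Translating $y$ by $z$ gives $\langle P\phi_0,g\rangle=q_1\langle\phi_0,g\rangle$. By Lemma 2.2, $\xi\circ\phi=\phi_1+q_1\phi_0$. Since $\xi\circ$ is self-adjoint, it follows that $E(yg)=D_1E(g)$. As $D_1$ is invertible, the claim follows.

Apply the claim to $f\bullet I^{\rm tw}$. By (3.2),
$$\frac{K_d(x,y+kz)}{\prod_i(y-m_ix)_{k+1}}=\frac1{\prod_i(y-m_ix)_{k+1-m_id}},$$
so $\mathcal F(f\bullet I^{\rm tw})=\sum q_2^dM_d(f)$. This proves the first two assertions. The third follows from $D_1^b1=\xi^b$ for $0\le b<r$.

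The first equation in (3.4) follows from $K_{d+1}(x,y)=K_d(x,y)K_1(x+dz,y)$. Finally, multiplying the $k$-th fraction for $M_d(1)$ by $P(x+dz,y+kz)$ gives the $(k-1)$-st fraction. Hence $M_d(P)=q_1M_d(1)$. $\square$

We now recall three results. Let $J^{\rm tw}$ be the small equivariant $J$-function of the total space of $V^\vee$, with equivariant parameter $y$. It is homogeneous of degree zero and equals $1$ at $q_2=0$. It is also the $J$-function of $\mathbb P^n$ twisted by $V^\vee$ and the multiplicative class $\prod_\delta(1+\delta/y)^{-1}$, where $\delta$ runs over Chern roots, with Novikov variable $Q=q_2y^{c_1}$. We say that $F$ *lies on a cone* if $-zF(-z)$ belongs to the corresponding Lagrangian cone of [6]. Since such a cone is a graph, $F$ is determined by $[zF]_+$. In (a) and (b), the ground ring is $\mathbb C[[1/y,Q]]$.

(a) *Quantum Riemann–Roch* [6], in the normalization of [5]. The twisted cone is $\Delta(h)$ times the cone of $\mathbb P^n$.

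(b) *Explicit reconstruction* [11, Theorem 1 and Example 1]. The series $J_{\mathbb P^n}=\sum_d Q^d/\prod_{l=1}^d(h+lz)^{n+1}$ lies on the cone of $\mathbb P^n$. This cone is preserved by $F\mapsto e^{T/z}\bullet F$ for every $T\in\mathbb C[x,z][[1/y,Q]]$ vanishing at $1/y=Q=0$.

(c) *The Iritani–Koto theorem* [13, Theorem 1.1]. If $V$ is globally generated, then each $q_2$-coefficient of $J^{\rm tw}$ is a polynomial in $y$ and $z^{-1}$, and
$$\sum_{k\ge0}\frac{q_1^k\,J^{\rm tw}|_{y=\xi+kz}}{\prod_{l=1}^kP(h,\xi+lz)}$$
lies on the cone of $X$. That is, it equals $S_\tau v$ for some $\tau\in H[[q_1,q_2]]$ and $v\in H[z][[q_1,q_2]]$ with $(\tau,v)=(0,1)$ at $q_1=q_2=0$.

**Proposition 3.5.** *For every $V$, the series $I$ belongs to $\mathcal C$.*

*Proof.* Replacing $V$ by $V(N)$ replaces $m_i,\xi,q_2$ by $m_i+N,\ \xi+Nh,\ q_2q_1^{-N}$. This does not change $\mathcal C$. Formula (1.4) remains valid with any polynomial of $y$-degree less than $r$ in place of $x^ay^b$. So the substitution $y\mapsto y+Nx$, $k\mapsto k+Nd$ shows that $I$ does not change either. We may therefore assume that $V$ is globally generated.

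By Lemma 2.2 and (2.1), the series in (c) is $U\mathcal F(J^{\rm tw})$. The pair $(\tau,v)$ representing it is unique: at the first order in $q$ where two such pairs differ, we would have $(\tau-\tilde\tau)/z+(v-\tilde v)=0$. Hence $\tau$ and $v$ are homogeneous, and $(\tau,v)=(0,1)$ at $q_2=0$. By homogeneity, their $q_2$-coefficients are polynomials in $q_1$. Thus $\mathcal F(J^{\rm tw})\in\mathcal C$.

As in the hypergeometric modification of [5, 6], we have
$$I^{\rm tw}=\Delta(h)\,\big(\Delta(x)^{-1}\bullet J_{\mathbb P^n}\big).$$
By (a) and (b), this lies on the twisted cone. The operations in (b) commute with $\Delta(h)$, so they preserve the twisted cone too.

We can choose $T=\sum_{d\ge1}T_dQ^d$, homogeneous of degree one and of degree at most $n$ in $x$, such that
$$[z\,e^{T/z}\bullet J^{\rm tw}]_+=[zI^{\rm tw}]_+ .$$
Indeed, the coefficient of $Q^d$ on the left is $T_d(h,y,z)$ plus terms already determined. Two points of the cone with the same projection agree, so $I^{\rm tw}=e^{T/z}\bullet J^{\rm tw}$. By homogeneity, $T\in q_2\mathbb C[y^{\pm1}][[x,z,q_2]]$. Therefore $I=e^{T/z}\bullet\mathcal F(J^{\rm tw})$ belongs to $\mathcal C$ by Lemma 2.4. $\square$

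## 4. Proof of Theorem B

We prove Theorem B with a slightly stronger uniqueness assertion.

**Theorem 4.1.** (i) *The series (1.5) is a correction, the relations (1.3) hold for it, and they present $QH$.*

(ii) *No other correction satisfies the second relation in (1.3).*

*Proof.* (i) Let $\Theta=\sum_\Gamma q_2^{|\Gamma|}w(\Gamma)/|\operatorname{Aut}\Gamma|$, so that $\theta=\Theta|_{z=0}$. By (3.1), $\Theta$ is homogeneous of degree one. Grouping the trees by their roots gives
$$\Theta=-\sum_{(d,p)\ne(0,0),(0,1)}\frac{q_2^d}{p!}\big[z^{1-p}M_d(\Theta^p)\big]_+ .$$
The two omitted summands are $z$ and $\Theta$. By Lemma 3.3, this says that $[z\,e^{\Theta/z}\bullet I]_+=z$, or
$$e^{\Theta/z}\bullet I=1+O(z^{-2}).\tag{4.2}$$

By Proposition 3.5 and Lemma 2.4, we can write
$$F=\exp(\Theta'(D)/z)\,I=L_\tau v .$$
At $q'=q$, equation (4.2) gives $v=L_\tau^{-1}F=1+O(z^{-1})$. Hence $v=1$ there. Comparing coefficients of $z^{-1}$ then gives $\tau=0$ there. Define
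$$x=h+(\partial_2\tau)|_{q'=q},\qquad y=\xi+(\partial_1\tau)|_{q'=q}.$$

Since $D_jq_j=q_j(D_j+z)$, the equations (3.4) imply
$$\begin{aligned}D_2^{n+1}F&=q_2\Big(K_1\,e^{(\Theta'(x+z,y)-\Theta'(x,y))/z}\Big)(D)\,F,\\ P(D)F&=q_1\Big(e^{(\Theta'(x,y+z)-\Theta'(x,y))/z}\Big)(D)\,F.\end{aligned}\tag{4.3}$$
Use (2.3) to cancel $L_\tau$, and then put $z=0$ and $q'=q$. The result is (1.3).

Next, write $\partial_j'=q_j'\,\partial/\partial q_j'$. The same procedure applied to $z\partial_j'F=(\partial_j'\Theta')(D)F$ gives
$$(\partial_j'\tau)|_{q'=q}=(\partial_j\theta)(x,y).\tag{4.4}$$
Since $\tau$ vanishes on $q'=q$, we have $\partial_j\tau+\partial_j'\tau=0$ there. So (4.4) is (1.2).

We obtain a homomorphism from the quotient ring in Theorem B to $QH$. By Lemma 2.2, it is an isomorphism modulo $q_2$. Both rings are $q_2$-adically complete and separated, and $q_2$ is not a zero divisor in $QH$. Hence it is an isomorphism.

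(ii) Let $\tilde\theta$ be a correction with $\theta-\tilde\theta\equiv q_2^d\delta$ modulo $q_2^{d+1}$, where $\delta\in H[q_1^{\pm1}]$. Modulo $q_2^{d+1}$, the solution of (1.2) for $\tilde\theta$ is
$$\tilde x=x+d\,q_2^d\delta,\qquad\tilde y=y+q_2^d\,\partial_1\delta .$$
In the two relations (1.3) for $\tilde\theta$, the left side minus the right side is therefore congruent, respectively, to
$$(n+1)\,d\,q_2^d\,x^n\delta\tag{4.5}$$
and
$$q_2^d\Big(d\,\frac{\partial P}{\partial x}\,\delta+\frac{\partial P}{\partial y}\,\partial_1\delta+q_1\frac{\partial\delta}{\partial y}\Big).\tag{4.6}$$

Suppose $\delta\ne0$. By homogeneity, its part of lowest order in $x$ is a single monomial $Cq_1^kx^ay^b$, with $rk+a+b=d\varepsilon+1$. In the ring of Lemma 2.2, the bracket in (4.6) is congruent modulo $x^{a+1}$ to
$$C\,(rk+b-dc_1)\,x^ay^{r(k+1)+b-1}.$$
This is nonzero, because $rk+b-dc_1=1-a-d(n+1)<0$. $\square$

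We write $[z^l]$ for the coefficient of $z^l$.

**Corollary 4.7.** *Let $d\ge1$. Write $d\varepsilon+1=rk+j$ with $0\le j<r$, and put*
$$\kappa_d=\frac1{(d!)^{n+1}}\,[z^{(n+1)d-1}]\prod_{i=1}^r\frac1{(1)_{k+1-m_id}}.$$

(i) *We have $[z^{-1}]M_d(1)\equiv\kappa_d\,q_1^ky^j$ modulo $x$.*

(ii) *Suppose that $M_l(1)=O(z^{-2})$ for $0<l<d$. Then, modulo $q_2^{d+1}$, we have $\theta\equiv-q_2^d\,[z^{-1}]M_d(1)$ and*
$$h^{n+1}\equiv q_2\prod_i(\xi-m_ih)^{m_i}-(n+1)\,d\,\kappa_d\,q_1^kq_2^d\,h^n\xi^j.\tag{4.8}$$

*Proof.* (i) By homogeneity, the class is a multiple of $q_1^ky^j$ modulo $x$. Taking $a=n$ and $b=r-1-j$ in (1.4) shows that the multiple is $\kappa_d$.

(ii) A tree with a leaf of weight less than $d$ contributes zero. The only remaining tree of total weight at most $d$ is the single vertex of weight $d$. This gives the formula for $\theta$. Now apply (4.5) with $\tilde\theta=0$. $\square$

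## 5. Direct sums of line bundles over $\mathbb P^n$

Throughout this section, $V=\oplus\mathcal O(m_i)$ with $0=m_1\le\dots\le m_r$, and $s\le\min(r-1,c_1)$ is the number of positive $m_i$. We first bound the powers of $z$ in $M_d(1)$. We then decide when $\theta$ vanishes and when it is linear.

**Lemma 5.1.** *The terms of (1.4) with $k<0$ vanish. If $d\ge1$, the term with $k=0$ vanishes for $b\ge r-s$, and $M_d(1)$ contains only powers $z^\nu$ with $\nu\le d\varepsilon-s$.*

*Proof.* For $k<0$, the fraction is a polynomial in $y$. For $k=0$ and $d\ge1$, it is $y^{b-r+s}$ times a polynomial in $y$. The bound on $\nu$ now follows from (3.1) and $s<r$. $\square$

**Proposition 5.2.** *If $c_1\le n$, or if $c_1=n+1$ and $s\ge2$, then $\theta=0$. Otherwise both relations (1.1) fail.*

*Proof.* In the stated range, $d\varepsilon\le s-2$ for all $d\ge1$. By Lemma 5.1, every leaf contributes zero, so $\theta=0$.

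Outside this range, $\varepsilon\ge0$, and there is a least $d\ge1$ with $d\varepsilon\ge s-1$. Corollary 4.7 (ii) applies to this $d$, with $k\ge0$. Replacing $z$ by $-z$, we find
$$(-1)^{(n+1)d-1}(d!)^{n+1}\kappa_d=[z^{(n+1)d-1}]\ \frac{\prod_i\prod_{l=1}^{m_id-k-1}(1+lz)}{\prod_i\prod_{l=1}^{k-m_id}(1-lz)},\tag{5.3}$$
where empty products are $1$. Each factor $1+lz$ or $(1-lz)^{-1}$ has nonnegative coefficients.

If $k\ge1$, the index $i=1$ contributes $(1-z)^{-1}$, so (5.3) is positive. If $k=0$, the numerator has $c_1d-s\ge(n+1)d-1$ factors, so (5.3) is again positive. By (4.8), the first relation fails. Since $\theta\ne0$, the second fails by Theorem 4.1 (ii). $\square$

**Proposition 5.4.** *The correction $\theta$ is linear if and only if $\varepsilon\le0$, or $n=1$ and $r\mid\varepsilon$.*

*Proof.* Each monomial $q_1^kq_2^dx^ay^b$ of $\theta$ satisfies $rk+a+b=d\varepsilon+1$, and $k\ge0$ by Lemma 5.1. If $\varepsilon\le0$, this gives $a+b\le1$. If $n=1$ and $r\mid\varepsilon$, then $a+b\le r$ and $a+b\equiv1\pmod r$, so $a+b=1$.

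Conversely, assume that neither condition holds. Let $d\geq1$ be least with $d\varepsilon\ge s-1$, and write $d\varepsilon+1=rk+j$ with $0\le j<r$. If $j\ge2$, then $\theta$ is not linear, since $\kappa_d\ne0$. So assume $j\le1$. Then $k\ge1$. If $d\ge2$, minimality gives $(d-1)\varepsilon\le s-2$; hence $d\varepsilon+1<2r$ and $k=1$.

When $j<n$, it suffices to prove that
$$R=\operatorname{Res}\frac{x^{n-1-j}}{\big((x)_{d+1}\big)^{n+1}\prod_i(y-m_ix)_{k-m_id}}\ne0.$$
Indeed, $-zR$ is the pairing of $h^{n-1-j}$ with the coefficient of $q_1^{k-1}q_2^d$ in $\theta$, and that coefficient has degree $r+j\ge2$.

*Case 1: $j<n$ and $d=1$.* Put $p=k-1$ and $u=x+z$, and translate $y$ by $px$. The product $\prod_i(y-m_ix)_{k-m_i}^{-1}$ becomes
$$\frac{\prod_i\prod_{l=1}^{m_i-p-1}\big(y-(m_i-p-l)x-lu\big)}{\prod_i\prod_{l=0}^{p-m_i}\big(y+(p-m_i-l)x+lu\big)}.$$
It has degree $c_1-rk=n+j$. Up to sign, its coefficient of $y^{-1}$ is the part $\Pi(x,u)$ of degree $n+j+1$ in
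$$\frac{\prod_i\prod_{l=1}^{m_i-p-1}\big(1+(m_i-p-l)x+lu\big)}{\prod_i\prod_{l=0}^{p-m_i}\big(1-(p-m_i-l)x-lu\big)}.$$
All factors again expand with nonnegative coefficients. The residue at $x=0$ of $x^{a-j-2}(x+z)^{j-a}$ is $1/z$ for $a=j+1$, and zero for every other $a\geq0$. Therefore
$$\pm R=\operatorname{Res}_{x=0}\frac{\Pi(x,x+z)}{x^{j+2}(x+z)^{n+1}}=\frac1z\,[x^{j+1}u^n]\,\Pi .$$
If $p\ge1$, the index $i=1$ contributes $(1-px)^{-1}(1-pu)^{-1}$. If $p=0$, the numerator has $c_1-s=n+j+r-s\ge n+j+1$ factors, each involving both $x$ and $u$. In either case $R\ne0$.

*Case 2: $j<n$ and $d\ge2$.* Put $b=r-s-1$. Then $d\varepsilon=s+b+j$, so $(d-1)\varepsilon\le s-2$ gives $\varepsilon\ge b+2$. At $z=1$,
$$R=\operatorname{Res}\frac{\prod_i\prod_{l=1}^{m_id-1}(y-m_ix-l)}{x^{j+2}\,y^{b+1}\prod_{t=1}^d(x+t)^{n+1}}.$$
Taking the coefficient of $y^b$ in the numerator deletes $b$ factors in all possible ways, and leaves $(n+1)d+j$ factors. Now substitute $u=x/(1+x/d)$. Up to a common sign, $R$ becomes a positive linear combination of the numbers
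$$[u^{j+1}]\ \frac{\prod_\alpha(1+\alpha u)}{\prod_\beta(1+\beta u)}.\tag{5.5}$$
Here $\alpha=m_i/l-1/d>0$ runs over the surviving pairs $(i,l)$. The numbers $\beta$ are $1/t-1/d$ for $1\le t<d$, each repeated $n+1$ times.

For each such $t$, there are $c_1=n+1+\varepsilon$ pairs with $m_i(t-1)<l\le m_it$. At least $n+3$ of them survive, and they have $\alpha\ge1/t-1/d$. We can thus match every $\beta$ with its own $\alpha\ge\beta$, leaving at least two unmatched numbers $\alpha\ge\beta_{\max}$.

The matched quotients multiply to $1+\sigma_1u+\sigma_2u^2+\cdots$, where
$$\sigma_1=\sum(\alpha-\beta)\ge0,\qquad\sigma_2\ge-\sum\beta(\alpha-\beta)\ge-\beta_{\max}\sigma_1 .$$
The unmatched factors multiply to $1+\rho_1u+\rho_2u^2+\cdots$, with $\rho_1>\beta_{\max}$ and $\rho_2>0$. So both $\sigma_1+\rho_1$ and $\sigma_2+\sigma_1\rho_1+\rho_2$ are positive. Hence (5.5) is positive for $j=0,1$, and $R\ne0$.

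*Case 3: $j=n=1$.* Here $d\varepsilon=rk$, and $r\nmid\varepsilon$ forces $d\ge2$. From $(d-1)\varepsilon\le s-2\le c_1-2=\varepsilon$ we get $d=2$, $s=c_1$ and $r=2s-4$. Thus
$$V=\mathcal O^{\oplus(s-4)}\oplus\mathcal O(1)^{\oplus s},\qquad s\ge5.$$
The coefficient of $q_1q_2^3$ in $\theta$ has degree $s-1\geq2$. We show that it pairs nontrivially with $h\xi^{s-4}$. Leaves of weight one contribute zero, so only two trees matter.

The single vertex of weight three contributes
$$-\kappa_3=\frac1{36}[z^5]\frac{(1+z)^s}{(1-z)^{s-4}}=\frac1{36}\sum_{l=0}^5\binom sl\binom{s-l}{5-l}=\frac89\binom s5.$$

The other tree has a root of weight one and a leaf of weight two. Let $w_0$ be the coefficient of $q_1^0$ in $-[zM_2(1)]_+$, and let $g(x)$ be the coefficient of $y^{r-1}$ in $w_0$. By Lemma 5.1, only the term $k=1$ of $M_1(w_0)$ contributes. It gives
$$-\frac1{z^2}[y^{-1}]\frac{w_0(z,y+z)}{(y+z)^{s-4}\,y^s}=-\frac{g(z)}{z^2}.$$
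Now $g(h)$ is the pushforward of $w_0$ to $\mathbb P^1$. By (1.4), the pushforward of the $q_1^0$-coefficient of $M_2(1)$ is
$$[y^{-1}]\frac{(y-h-z)^s}{y^{s-4}(h+z)^2(h+2z)^2}=-\binom s5\frac{(h+z)^3}{(h+2z)^2}=-\binom s5\frac{z+2h}4 .$$
So $g(x)=\binom s5z(z+2x)/4$, and this tree contributes $-\frac34\binom s5$. The total is $\frac5{36}\binom s5\ne0$. $\square$

Together, the two propositions give Theorem A.

**Theorem 5.6.** *Batyrev's conjecture holds when $c_1\le n$, or when $c_1=n+1$ and $s\ge2$. Otherwise both of its relations fail. It holds after a mirror map exactly when $c_1\le n+1$, or $n=1$ and $r\mid c_1-2$.*

*Proof.* By Theorem 4.1, the conjecture holds exactly when $\theta=0$, and holds after a mirror map exactly when $\theta$ is linear. Apply Propositions 5.2 and 5.4. $\square$

## 6. Examples

We end by proving Proposition C and applying the formulas to some particular bundles.

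*Proof of Proposition C.* For $d=1$, the hypothesis of Corollary 4.7 (ii) is empty, and $\kappa_1=\kappa$. Modulo $q_2$ we have $h^{n+1}=0$ and $q_1^kh^n\xi^j=h^n\xi^{c_1-n}$. So (4.8) is the stated congruence.

If $V(1)$ is ample, every effective class with $h(A)\le1$ has $\xi(A)\ge0$. The coefficient of $q_2$ in $h^{n+1}$ then lies in $H[q_1]$, which is the subring $\mathbb C[x,y]/(x^{n+1})$ in Lemma 2.2. Hence $a_l=0$ for $l>c_1$.

If $V$ is nef, no negative power of $q_1$ occurs on either side. If also $2c_1\le n$, then $\deg q_2^2>n+1$, so there are no further terms. $\square$

**Example 6.1.** For $n\ge2$ we always have $a_1=-\sum m_i^2=2c_2-c_1^2$. For $V=T_{\mathbb P^n}(-1)$ this gives $h^{n+1}=q_2(\xi+h)$, in agreement with Proposition C of [16].

**Example 6.2.** Let $V$ be any rank-two bundle over $\mathbb P^2$ with $c_1=0$. Then $k=-1$ and
$$\prod_i\frac1{(1)_{-m_i}}=\exp\big(c_2z+\tfrac12c_2z^2+\cdots\big),$$
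so $\kappa=c_2(c_2+1)/2$. Whether or not $\mathbb P(V)$ is Fano,
$$h^3\equiv q_2\Big(1+2c_2\,h\xi^{-1}+\frac{c_2(c_2-3)}2\,h^2\xi^{-2}\Big)\pmod{q_2^2}.$$

**Example 6.3.** Let $V=\mathcal O\oplus\mathcal O(1)^{\oplus(n+2)}$, which gives one of the local models of flips studied in [15]. Here $\varepsilon=1$ and $s=n+2$. By (4.8) and (5.3), Batyrev's first relation is correct modulo $q_2^{n+1}$ and false modulo $q_2^{n+2}$. For $n=1$ we have $\kappa_2=-1/4$, and
$$h^2\equiv q_2(\xi-h)^3+q_2^2\,h\xi^3\pmod{q_2^3}.$$
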